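\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\UER}{\forall\exists\mathbb{R}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\sL}{\mathsf{L}}

\title{Closedness of low-rank completion patterns\\ and sparse matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether the real partial matrices on a given pattern that can be completed to rank at most $r$ form a closed set, and whether they fill the whole space. Both problems are solvable in polynomial time for $r\leq 2$ and are $\UER$-complete for every $r\geq 3$. We deduce that closedness of fixed-support matrix factorizations is $\UER$-complete, which answers a question of Le--Riccietti--Gribonval. The hardness proof combines point--line constructions with a degree argument on a M\"obius band.
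\end{abstract}

\section{Introduction}

\subsection{Overview}

Many models in data analysis are products of matrices with prescribed zeros. Given supports $I=(I_L,\ldots,I_1)$ of compatible sizes, let
\[
\cL_I=\{X_L\cdots X_1: X_i\text{ is real and }\operatorname{supp}X_i\subseteq I_i\}.
\]
This is the function space of a sparse linear network. Every matrix has a best approximation in $\cL_I$ exactly when $\cL_I$ is closed. For a matrix with no best approximation, the factors diverge along every minimizing sequence.

Le, Riccietti and Gribonval gave a doubly exponential algorithm that tests whether $\cL_I$ is closed, and they left open whether the test can be done in polynomial time \cite[Section~3.3]{LRG}. We find the exact complexity of this problem. It is complete for $\UER$, the second level of the real polynomial hierarchy. This class contains $\mathsf{NP}$, $\mathsf{coNP}$ and $\Pi_2^p$, and it lies in $\mathsf{PSPACE}$.

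The full difficulty already appears in low-rank approximation with missing entries. A \emph{pattern} is a bipartite graph $G=(V,E)$ whose vertices are the rows and columns of a matrix and whose edges are the observed positions. Let $\cM_r(G)\subseteq\RR^E$ be the set of partial matrices with a real completion of rank at most $r$. We call $G$ \emph{$r$-closed} if $\cM_r(G)$ is closed in the Euclidean topology, and \emph{$r$-filling} if $\cM_r(G)=\RR^E$.

\begin{theorem}\label{thm:main}
Fix $r\geq1$, and consider the two problems of deciding whether a given pattern is $r$-closed and whether it is $r$-filling.
\begin{enumerate}
\item If $r\leq2$, both problems are solvable in polynomial time.
\item If $r\geq3$, both problems are $\UER$-complete.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:sparse}
Deciding whether $\cL_I$ is closed is $\UER$-complete. This holds for each fixed number $L\geq2$ of factors, and also when $L$ is part of the input.
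\end{theorem}

In particular, there is no polynomial-time test unless $\mathsf P=\mathsf{NP}$. Theorem~\ref{thm:main} also shows that surjectivity of a polynomial map $\RR^a\to\RR^b$ is $\UER$-complete, even for bilinear maps with coefficients $0$ and $1$. Completeness for maps between full real vector spaces is listed as an open question in \cite[(A44)]{SCM}.

The main obstacle in the hardness proof is that an instance contains no numbers. A true sentence has to give a pattern on which all data can be completed, including data unrelated to the intended encoding. The usual certificate for surjectivity of a homogeneous map is a zero at which the differential is onto; see \cite{AZ}. This certificate is existential, so it cannot account for the whole reduction unless $\UER=\exists\RR$. We instead encode each universal variable by a map that is surjective for a topological reason. The upper bound needs an argument as well, because the definition of closedness of an image has three quantifier blocks.

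The authors of \cite{LRG} ask the same algorithmic question for sparse ReLU networks. For one hidden layer, Proposition~\ref{prop:relu} shows that closedness on all finite samples is a simple graph property.

\subsection{Related work}

\subsubsection{Matrix completion}
Deciding whether one given partial matrix has a completion of rank at most three is NP-hard \cite{Peeters}, and it is $\exists\RR$-complete over the reals \cite{Shitov}. Low-rank approximation with missing entries is NP-hard already in rank one, and its infimum need not be attained \cite{GG}. These hardness results concern a single choice of data, whereas our problems quantify over all data.

Generic data are studied in \cite{KTT,Bernstein,BBS}. The least $r$ for which $G$ is $r$-filling is the maximal real completion rank of \cite{BBS}, where it is bounded by twice the generic completion rank. Rank-one completions are well understood \cite{CJRW,HHW}, and we include that case only for completeness.

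\subsubsection{Sparse factorizations and networks}
Approximating a given matrix by an element of $\cL_I$ is NP-hard for two factors \cite{LRG2}. Besides decidability of closedness, \cite{LRG} gives a polynomial-time test that detects some non-closed supports with two factors. It also shows that $\cL_I$ must be closed if the ReLU network with the same supports has an optimum on every finite dataset. Nonexistence of optima for fully connected ReLU networks is due to Lim, Micha{\l}ek and Qi \cite{LMQ}.

\subsubsection{The real hierarchy}
Complete problems at the second level include a variant of area universality \cite{DKMR}, the Hausdorff distance of semialgebraic sets \cite{JKM,SS}, and the complement of the compact escape problem \cite{DLNOW,SS}. Surjectivity was known to be complete for piecewise rational functions given by circuits \cite{BC}, and for polynomial maps between products of lines and compact intervals \cite{SS}.

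We borrow two techniques from this literature. The first is the use of a {\L}ojasiewicz inequality to replace an equation by a strict inequality \cite{SS}. The second is the replacement of a quantifier over small numbers by a doubly exponentially small constant \cite{JKM}. Our encoding of arithmetic is a version of the von Staudt constructions, with each element placed on two earlier ones as in \cite{Mnev,Shor}.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} collects basic facts about patterns, and Section~\ref{sec:small} classifies closed and filling patterns for $r\leq2$. Section~\ref{sec:upper} proves membership in $\UER$. Section~\ref{sec:hard} contains the reduction for $r\geq3$. Section~\ref{sec:networks} treats sparse networks, and Section~\ref{sec:conclusion} lists the cases that remain open.

\section{Preliminaries}\label{sec:prelim}

We describe completions by configurations of vectors, and we record a way to solve for these vectors one at a time. All norms are Euclidean.

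\subsection{Definitions}

A \emph{configuration} on $G$ assigns a vector $w_v\in\RR^r$ to each vertex. The set $\cM_r(G)$ is the image of the bilinear map
\[
\varphi_G:(\RR^r)^V\longrightarrow\RR^E,\qquad w\longmapsto\bigl(\langle w_u,w_v\rangle\bigr)_{uv\in E}.
\]
This image is invariant under scaling. Hence $G$ is $r$-filling as soon as $\cM_r(G)$ contains a neighborhood of $0$.

When $V$ is linearly ordered, the \emph{parents} of a vertex are its earlier neighbors. A pattern is \emph{$r$-degenerate} if it has an order in which each vertex has at most $r$ parents. Equivalently, it has no nonempty induced subgraph of minimum degree greater than $r$.

\begin{example}\label{ex:path}
Let $G$ be the path with three edges, that is, a $2\times2$ matrix with one missing entry. Consider
\[
M=\begin{pmatrix}?&1\\1&0\end{pmatrix},\qquad M_t=\begin{pmatrix}t^{-1}&1\\1&t\end{pmatrix}.
\]
Every completion of $M$ is invertible. The matrices $M_t$ have rank one, and their observed entries tend to those of $M$ as $t\to0$. So $G$ is not $1$-closed.
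\end{example}

The density statement in the next lemma is the core bound of \cite{BBS}.

\begin{lemma}\label{lem:basic}
Let $G$ be a pattern.
\begin{enumerate}
\item Each of the properties ``$r$-closed'' and ``$r$-filling'' passes to induced subgraphs, and holds for $G$ if it holds for all components of $G$.
\item If $G$ is $r$-degenerate, then $\cM_r(G)$ is dense. In this case $G$ is $r$-closed if and only if it is $r$-filling.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $H$ be an induced subgraph. A configuration on $H$ extends to $G$ by zero vectors. Thus data on $H$ lie in $\cM_r(H)$ exactly when their extension by zeros lies in $\cM_r(G)$. Also, $\cM_r(G)$ is the product of the corresponding sets for the components. This proves (1).

For (2), let $v$ be the last vertex and let $M\in\RR^E$. By induction, a configuration on $G-v$ approximates the restriction of $M$ as closely as we wish. After a small perturbation, any $r$ or fewer of its vectors are independent. The at most $r$ linear equations for $w_v$ can then be solved exactly.
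\end{proof}

\subsection{Perturbing a configuration}

A \emph{model} for an ordered pattern is a family of polynomial maps $\hat w_v:\RR^k\to\RR^r$ such that, for every $z\in\RR^k$,
\begin{enumerate}[label=(M\arabic*)]
\item $\langle\hat w_u(z),\hat w_v(z)\rangle=0$ for each edge $uv$;
\item for each vertex, the model vectors of its parents are linearly independent.
\end{enumerate}

\begin{lemma}\label{lem:perturb}
Given a model, there are rational maps $w_v(z,M)$, regular on an open neighborhood of $\RR^k\times\{0\}$ in $\RR^k\times\RR^E$, with
\[
w_v(z,0)=\hat w_v(z),\qquad \langle w_u(z,M),w_v(z,M)\rangle=M_{uv}\quad\text{for all }uv\in E.
\]
If the model vectors of an initial segment of $V$ do not involve some coordinate of $z$, then neither do the maps $w_v$ on that segment. In particular, a pattern with a model is $r$-filling.
\end{lemma}

\begin{proof}
We follow the order. If $v$ has no parents, put $w_v=\hat w_v$. Otherwise let $A$ be the matrix whose rows are the vectors $w_u(z,M)$ of the parents, and let $M_v$ be the column of the entries $M_{uv}$. Put
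\[
w_v=\hat w_v+A^\top(AA^\top)^{-1}(M_v-A\hat w_v).
\]
By (M2), the matrix $AA^\top$ is invertible near $\RR^k\times\{0\}$. We have $Aw_v=M_v$, and (M1) shows that the correction term vanishes at $M=0$.
\end{proof}

\section{Ranks one and two}\label{sec:small}

This section proves Theorem~\ref{thm:main}(1) by explicit classifications. We count an isolated vertex as a complete bipartite graph. Complete bipartite patterns are $r$-closed for all $r$, since $\cM_r(G)$ is then defined by minors.

\begin{proposition}
A pattern is $1$-filling if and only if it contains no path with three edges. It is $1$-closed if and only if all its components are complete bipartite.
\end{proposition}

\begin{proof}
Data with values $1,0,1$ along a path have no rank-one completion. A pattern with no path of three edges is a disjoint union of stars, and stars are $1$-filling. A connected pattern that is not complete bipartite has two vertices at distance three, and hence an induced path with three edges. Example~\ref{ex:path} and Lemma~\ref{lem:basic} finish the proof.
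\end{proof}

An \emph{obstruction} in $G$ is a cycle with a marked edge $uv$ such that all vertices of the cycle other than $u,v$ have degree at least three in $G$.

\begin{proposition}\label{prop:fill2}
A pattern is $2$-filling if and only if it has no obstruction.
\end{proposition}

\begin{proof}
Given an obstruction, put $0$ on its unmarked edges and $1$ on all other edges of $G$. Each vertex of the cycle meets an edge with value $1$, so it has a nonzero vector in any solution. Along the unmarked path from $u$ to $v$, consecutive vectors in $\RR^2$ are orthogonal. This path has odd length, so $\langle w_u,w_v\rangle=0$. This contradicts $M_{uv}=1$.

Now suppose there is no obstruction. Then the set $W_0$ of vertices of degree at least three induces a forest. Each component of $G-W_0$ is either an even cycle that is a component of $G$, or a path $x_1,\ldots,x_k$ attached to $W_0$ only at its ends. From each such cycle, omit every second vertex. From each path, omit $x_k,x_{k-2},\ldots$. Let $W\supseteq W_0$ be the set of vertices that are not omitted.

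Each vertex of $W\setminus W_0$ is isolated in $G[W]$, except that $x_1$ may be a leaf when $k$ is even. So $G[W]$ is a forest in which distinct trees of $G[W_0]$ stay distinct. The omitted vertices are pairwise nonadjacent and have degree at most two.

If an omitted vertex has two neighbors, they lie in different trees of $G[W]$. On a cycle or a path with $k\geq3$, this holds because one of the neighbors is isolated in $G[W]$. For $k\leq2$, the path would otherwise close up through $G[W_0]$ to an obstruction.

Order $W$ so that each vertex has at most one parent, and place the omitted vertices last. In the $j$th tree, assign $(1,j)$ to the rows and $(-j,1)$ to the columns. Assign $0$ to the omitted vertices. This is a model, so Lemma~\ref{lem:perturb} applies.
\end{proof}

\begin{theorem}\label{thm:closed2}
A pattern is $2$-closed if and only if each component is complete bipartite or has no obstruction.
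\end{theorem}

\begin{proof}
Sufficiency follows from Lemma~\ref{lem:basic} and Proposition~\ref{prop:fill2}. For necessity, let $G$ be connected, $2$-closed and not $2$-filling. By Lemma~\ref{lem:basic},
\begin{equation}\label{eq:hereditary}
\text{every $2$-degenerate induced subgraph of $G$ is $2$-filling.}
\end{equation}
Let $H$ be a minimal induced subgraph that is not $2$-filling. We first show that $H=K_{3,3}$.

By \eqref{eq:hereditary}, $H$ has an induced subgraph of minimum degree at least three. Every cycle in that subgraph gives an obstruction, so the subgraph is $H$ itself. Let $v$ have minimum degree in $H$, and let $Z$ be the set of vertices of degree two in $H-v$. Since $H-v$ has no obstruction, $Z$ is nonempty. Its elements are neighbors of $v$ with degree three in $H$. Hence $\deg v=3$, $|Z|\leq3$, and $Z$ is independent.

The other vertices of $H-v$ have degree at least three in $H-v$. Since there is no obstruction, they induce a forest, and each vertex of $Z$ has its two neighbors in different trees. A tree with $k$ vertices therefore sends at least $3k-2(k-1)=k+2$ edges to $Z$, and at most $|Z|$. So $|Z|=3$, and each tree is a single vertex adjacent to all of $Z$. There are exactly two trees, and $H=K_{3,3}$.

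Extend $H$ to a maximal complete bipartite subgraph $K$ of $G$, and suppose $K\neq G$. Then some vertex $u\notin K$, say a column, is adjacent to a row $p_1$ of $K$. By maximality it is not adjacent to some row $p_3$ of $K$. Choose a third row $p_2$ and two columns $c_1,c_2$ of $K$. The graph induced on these six vertices is $2$-degenerate: order $c_1,c_2$ first and $u$ last. In this graph, the cycle $p_1c_1p_2c_2$ with marked edge $p_2c_2$ is an obstruction. This contradicts \eqref{eq:hereditary}, so $G=K$.
\end{proof}

An obstruction exists exactly when $G[W_0]$ has a cycle, or a path of one or two vertices of degree two is attached at both ends to the same component of $G[W_0]$. This can be tested in polynomial time, which proves Theorem~\ref{thm:main}(1).

\section{Closedness with two quantifier blocks}\label{sec:upper}

In this section, we show that closedness of any existentially defined set can be decided in $\UER$. The same estimate provides the starting point for our reduction.

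\subsection{Quantifier elimination}

The class $\UER$ consists of the problems with a polynomial-time many-one reduction to the truth of sentences $\forall x\,\exists y\,\psi(x,y)$ over $\RR$, where $\psi$ is quantifier-free with integer coefficients. By adding existential variables, one can replace $\psi$ in polynomial time by an equation $P=0$, where $P$ is a nonnegative integer polynomial of degree at most four \cite[Section~1]{SS}. We therefore fix such a $P$, of encoding length $N\geq n+m$, and put
\[
S=\{x\in\RR^n:P(x,y)=0\text{ for some }y\in\RR^m\}.
\]
We use the following special case of \cite[Theorem~14.16]{BPR}.

\begin{theorem}\label{thm:qe}
There is a constant $c$ with the following property. Consider a prenex formula with at most three quantifier blocks and $k\geq2$ variables in total. Suppose that its polynomials have degree at most $d\geq2$ and integer coefficients of bit size at most $\tau$. Then it is equivalent to a quantifier-free formula whose polynomials have degree at most $d^{k^c}$ and integer coefficients of bit size at most $\tau d^{k^c}$.
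\end{theorem}

Call $J\subseteq(0,\infty)$ \emph{initial} if it contains $(0,\delta)$ whenever it contains $\delta$. Suppose a formula as above defines a nonempty initial set $J$. Then $\sup J$ is infinite or is a positive root of one of the nonzero resulting polynomials. Cauchy's bound on roots gives
\begin{equation}\label{eq:cauchy}
\bigl(0,\,2^{-\tau d^{k^c}-1}\bigr]\subseteq J.
\end{equation}

\subsection{A compact exhaustion of the complement}

The polynomials $\pi_1,\pi_2,\pi_3$ below have nonnegative integer coefficients and do not depend on $P$.

\begin{lemma}\label{lem:exhaust}
There is a polynomial $\pi_1$ such that, for $D=2^{\pi_1(N)}$, the sets
\[
K_\delta=\bigl\{x\in\RR^n:\delta|x|^2\leq1\text{ and }P(x,y)(1+|y|^2)^D\geq\delta\text{ for all }y\bigr\},\qquad\delta>0,
\]
are compact, increase as $\delta$ decreases, and have union $\RR^n\setminus S$.
\end{lemma}

\begin{proof}
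Only the inclusion $\RR^n\setminus S\subseteq\bigcup_\delta K_\delta$ needs proof. For $R\geq0$, let
\[
\mu_x(R)=\min\{P(x,y):|y|^2\leq R\}.
\]
The relation $u=\mu_x(R)$ is defined by a formula with two quantifier blocks. By Theorem~\ref{thm:qe}, we can choose $\pi_1$ so that this relation is described by the signs of finitely many polynomials $Q_j(x,R,u)$ of degree at most $D$.

Fix $x\notin S$. Then $\mu_x$ is positive and nonincreasing. Its graph has empty interior, so each point of the graph is a zero of some $Q_j(x,\cdot,\cdot)$ that is not identically zero. Divide each of these nonzero polynomials by the largest possible power of $u$. We obtain polynomials $\sum_iq_{ji}(R)u^i$ with $q_{j0}\neq0$. For each $R$, some $j$ satisfies
\[
|q_{j0}(R)|\leq\mu_x(R)\sum_{i\geq1}|q_{ji}(R)|\,\mu_x(0)^{i-1}\leq C\mu_x(R)(1+R)^D,
\]
where $C$ does not depend on $R$ or $j$.

For large $R$, all the numbers $|q_{j0}(R)|$ are bounded away from zero. On a bounded interval, $\mu_x$ itself is bounded away from zero. Hence $\mu_x(R)(1+R)^D\geq\delta$ for some $\delta>0$ and all $R\geq0$. Taking $R=|y|^2$ and decreasing $\delta$ if necessary, we get $x\in K_\delta$.
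\end{proof}

\begin{lemma}\label{lem:constants}
There are polynomials $\pi_2,\pi_3$ such that the following hold for $\delta_0=2^{-2^{\pi_2(N)}}$ and $\eta_0=2^{-2^{\pi_3(N)}}$.
\begin{enumerate}
\item $S=\RR^n$ if and only if $K_{\delta_0}=\emptyset$.
\item $S$ is closed if and only if $|x-x'|^2\geq\eta_0$ for all $x\in K_{\delta_0}$ and $x'\in S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\{\delta>0:K_\delta\neq\emptyset\}$ and $\{\delta>0:K_\delta\cap\overline S\neq\emptyset\}$ are initial. They are defined by formulas with prefixes $\exists x\,\forall y$ and $\exists x\,\forall(y,\eta)\,\exists(x',y')$, respectively. These formulas have $O(N)$ variables, and their degrees and bit sizes are $2^{N^{O(1)}}$. By \eqref{eq:cauchy}, we can choose $\pi_2$ so that each of the two sets contains $\delta_0$ if it is nonempty. Lemma~\ref{lem:exhaust} now gives (1). It also shows that $S$ is closed exactly when $K_{\delta_0}\cap\overline S=\emptyset$.

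Since $K_{\delta_0}$ is compact, this last condition says that the initial set
\[
\{\eta>0:|x-x'|^2\geq\eta\text{ for all }x\in K_{\delta_0},\ x'\in S\}
\]
is nonempty. Its defining formula has two blocks, and its degrees and bit sizes are again $2^{N^{O(1)}}$ after clearing the denominator of $\delta_0$. A second application of \eqref{eq:cauchy} gives $\pi_3$.
\end{proof}

\begin{theorem}\label{thm:member}
Deciding whether a set given by an existential formula over $\RR$ is closed belongs to $\UER$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:constants}, $S$ is closed if and only if for all $x,x',y'$ there is a $y$ with
\[
P(x',y')\neq0\ \ \vee\ \ |x-x'|^2\geq\eta_0\ \ \vee\ \ \delta_0|x|^2>1\ \ \vee\ \ P(x,y)(1+|y|^2)^D<\delta_0.
\]
The quantities $\delta_0$, $\eta_0$ and $(1+|y|^2)^D$ are obtained by polynomially many squarings. Recording the intermediate values in new existential variables gives a $\forall\exists$ sentence of polynomial length.
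\end{proof}

The next statement is a variant of the strict normal forms in \cite{JKM,SS}. By a \emph{circuit} we mean an arithmetic circuit with gates $+,\times$ and constants $0,\pm1$.

\begin{proposition}\label{prop:normal}
From a $\forall\exists$ sentence one can compute in polynomial time a circuit for a polynomial $F(x,y)$ with the following properties.
\begin{enumerate}
\item If the sentence is true, then for every $x\in\RR^n$ there is a $y\in\RR^m$ with $F(x,y)>0$.
\item If it is false, then there is an $x\in[-1,1]^n$ with $F(x,y)\leq0$ for all $y\in\RR^m$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that the sentence asserts $S=\RR^n$. Put $\Lambda=1/\delta_0$ and
\[
F(x,y)=1-\Lambda\,P(\Lambda x,y)(1+|y|^2)^D.
\]
Repeated squaring gives a circuit of polynomial size. If $S=\RR^n$, then $F(x,\cdot)$ takes the value $1$ for every $x$. Otherwise Lemma~\ref{lem:constants} gives a point $x'\in K_{\delta_0}$. Since $|x'|\leq\Lambda^{1/2}$, the point $x=x'/\Lambda$ satisfies (2).
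\end{proof}

\section{Hardness in rank at least three}\label{sec:hard}

Fix $r\geq3$. We turn the circuit of Proposition~\ref{prop:normal} into an $r$-degenerate pattern that is $r$-filling exactly when the sentence is true. We first encode arithmetic, then the universal variables, and then combine the two.

\subsection{Arithmetic with points and lines}

We refer to rows as \emph{points} and to columns as \emph{lines}. A triple $(\alpha,\beta,\gamma)$ stands for $\alpha e_1+\beta e_2+\gamma e_3\in\RR^r$. A \emph{diagram} is an ordered pattern with a model, built by step (D1) followed by any sequence of steps (D2) and (D3).
\begin{enumerate}[label=(D\arabic*)]
\item Take points $p_1,\ldots,p_r$ with no parents and model vectors $e_1,\ldots,e_r$. Add lines $\ell_1,\ldots,\ell_r$, where $\ell_j$ has model vector $e_j$ and parents $p_i$ for $i\neq j$. Then add a point $p_0$ with model vector $(1,1,1)$ and parents $\ell_4,\ldots,\ell_r$.
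\item Add a \emph{free point} with parents $\ell_4,\ldots,\ell_r$ and model vector $(\alpha,\beta,1)$, where $\alpha,\beta$ are two new parameters.
\item Choose two points whose model vectors lie in $\operatorname{span}(e_1,e_2,e_3)$ and are independent for all parameter values. Add a new line whose parents are these two points and $p_4,\ldots,p_r$. Its model vector is their cross product, up to a fixed sign. Dually, add a new point whose parents are two such lines and $\ell_4,\ldots,\ell_r$.
\end{enumerate}
Conditions (M1) and (M2) hold by construction. The \emph{tests} of a diagram are the following sets of vertices:
\begin{itemize}
\item each single vertex, and the set $\{p_1,\ldots,p_r\}$;
\item the sets $\{p_0,p_i,p_j\}$ for $1\leq i<j\leq3$;
\item the sets $\{q,p_1,p_2\}$, where $q$ is a free point.
\end{itemize}
The model vectors in each test are independent for all parameter values.

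\begin{lemma}\label{lem:rigid}
Let $w$ be a configuration on a diagram. Suppose that adjacent vectors are orthogonal and that the vectors in each test are independent. Then there are parameter values $z$ and nonzero scalars $\kappa_v$ such that
\[
\langle w_p,w_\ell\rangle=\kappa_p\kappa_\ell\langle\hat w_p(z),\hat w_\ell(z)\rangle
\]
for every point $p$ and every line $\ell$.
\end{lemma}

\begin{proof}
Applying $A\in\mathrm{GL}_r$ to the points and $A^{-\top}$ to the lines preserves these inner products. So we may assume $w_{p_i}=e_i$ for $1\leq i\leq r$. Each $w_{\ell_j}$ is then a nonzero multiple of $e_j$. Thus $w_{p_0}$ lies in $\operatorname{span}(e_1,e_2,e_3)$, and the tests show that its three coordinates are nonzero. After a diagonal change of basis, every vertex of (D1) carries a nonzero multiple of its model vector.

The vector of a free point lies in the same span and has nonzero third coordinate. It is therefore a nonzero multiple of $(\alpha,\beta,1)$ for unique $\alpha,\beta$, and this defines $z$. A vertex from (D3) carries a nonzero vector orthogonal to the vectors of its $r-1$ parents. By induction these are nonzero multiples of independent model vectors. So this vertex also carries a nonzero multiple of its model vector.
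\end{proof}

\begin{lemma}\label{lem:arith}
Let $f$ be a polynomial in the parameters of a diagram, given by a circuit with $k\geq1$ nodes. Then $O(k)$ steps (D3) produce a new point with model vector $(f,0,1)$ that is not adjacent to $\ell_1$.
\end{lemma}

\begin{proof}
Write $\sX(a)=(1,0,-a)$ for the vertical line at $a$, and $\sL(s,t)=(s,-1,t)$ for the line with slope $s$ and intercept $t$. Up to sign, we have the cross products
\begin{align*}
(a,b,1)\times(0,1,0)&=\sX(a), & \sX(a)\times\sL(s,t)&=(a,sa+t,1),\\
(a,b,1)\times(1,s,0)&=\sL(s,b-sa), & \sL(1,t)\times\sL(0,b)&=(b-t,b,1),\\
(0,0,1)\times(1,s,1)&=\sL(s,0), & \sL(s,0)\times(0,0,1)&=(1,s,0).
\end{align*}
The left column joins two points, and the right column intersects two lines. None of the right-hand sides ever vanishes, so all six operations are valid steps (D3).

Call a polynomial $a$ \emph{available} if a line $\sX(a)$ has been produced by (D3). From $p_0,p_2,p_3$ we obtain $\sX(0)$, $\sX(1)$ and $\sL(1,0)$. Using the point $(a,a,1)$ on $\sL(1,0)$, we can pass from $\sX(a)$ to $\sL(0,a)$ and back. Hence a bounded number of steps makes both coordinates of a constructed point $(a,b,1)$ available. Conversely, a bounded number of steps constructs this point from available $a$ and $b$.

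Suppose that $s,a,t$ are available. Construct $(1,s,1)$, then $\sL(s,0)$, then $(1,s,0)$. Joining the last point to $(0,t,1)$ gives $\sL(s,t)$, which meets $\sX(a)$ in $(a,sa+t,1)$. So $sa+t$ can be made available. The constant $-1$ comes from the intersection $(-1,0,1)$ of $\sL(1,1)$ and $\sL(0,0)$. We can therefore follow the circuit until $f$ is available. Finally, intersect $\sX(f)$ with $\ell_2$.
\end{proof}

\subsection{Encoding a universal variable}

Because of the scalars in Lemma~\ref{lem:rigid}, a single nonzero entry does not determine the value of a parameter. We use the ratio $ad/bc$ of a $2\times2$ block, in which these scalars cancel. The construction must also accept blocks with $ad=bc=0$, and it must survive the errors caused by nonzero data on the edges of the diagram.

For $z=(a,b,c,d,\xi,x,\omega)\in\RR^6\times\RR^2$, put
\[
T=\begin{pmatrix}\xi&x\\x&-\xi\end{pmatrix},\qquad
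g(z)=\left(a,\ b,\ c,\ d,\ \ \omega+T\omega-\binom{ad}{bc},\ \ \xi^2+x^2-1\right)\in\RR^7.
\]
Let $\mathbf g:\RR^{8n}\to\RR^{7n}$ apply $g$ to each of $n$ blocks $z_1,\ldots,z_n$.

\begin{lemma}\label{lem:read}
Suppose that the last three coordinates of $g(z)$ vanish, that $bc\neq0$, and that $ad=\rho\,bc$. Then $x=2\rho/(1+\rho^2)$.
\end{lemma}

\begin{proof}
Since $\xi^2+x^2=1$, the square of $T$ is the identity. So $T$ fixes $\omega+T\omega=bc\,(\rho,1)^\top$. This gives $\xi\rho+x=\rho$ and $x\rho-\xi=1$. Eliminating $\xi$ proves the claim.
\end{proof}

\begin{lemma}\label{lem:stable}
There is a compact set $B\subseteq\RR^{8n}$, on which $|x_i|\leq2$ for all $i$, with the following property. If $\mathbf g'$ is a smooth map from a neighborhood of $B$ to $\RR^{7n}$ and $|\mathbf g'-\mathbf g|<1/4$ on $B$, then $\mathbf g'$ has a zero in $B$.
\end{lemma}

\begin{proof}
The eigenvalues of $T$ are $\pm s$, where $s=(\xi^2+x^2)^{1/2}$. Let
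\[
\mathcal Y=\{z\in\RR^8:s>0,\ T\omega=s\omega\}.
\]
This is a line bundle over $\RR^4\times(\RR^2\setminus\{0\})$, so it is a smooth manifold of dimension seven without boundary. Its restriction to a circle $s=1$ is an open M\"obius band. Let $U$ be the open unit ball in $\RR^{7n}$, and put
\[
\mathcal N=\{z\in\mathcal Y^n:\mathbf g(z)\in U\},\qquad B=\{z\in\mathcal Y^n:|\mathbf g(z)|\leq1/2\}.
\]

We need two facts about $\mathbf g:\mathcal N\to U$. First, it is proper. Indeed, suppose $|\mathbf g|\leq\theta<1$. Then in each block $s^2\in[1-\theta,1+\theta]$, and $a,b,c,d$ and $(1+s)\omega$ are bounded. In particular, $B$ is compact and $|x_i|\leq2$ on $B$.

Second, each value in a dense open subset $U_0\subseteq U$ has exactly one preimage. To see this, write one block of the value as $(a,b,c,d,\alpha,\beta)$, with $\alpha\in\RR^2$. A preimage in $\mathcal Y$ must satisfy
\[
s=\sqrt{1+\beta},\qquad\omega=\frac{\alpha+(ad,bc)^\top}{1+s}.
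\]
If $\omega\neq0$, exactly one traceless symmetric matrix satisfies $T\omega=s\omega$, namely $s$ times the reflection fixing $\omega$. So we may take for $U_0$ the set where $\omega\neq0$ in every block.

We now use the standard argument for the degree modulo two \cite[Section~4]{Milnor}. Choose a smooth $\chi:\RR^{7n}\to[0,1]$ that equals $1$ on the ball of radius $1/4$ and has support in the open ball of radius $1/2$. Define
\[
\Phi:\mathcal N\times[0,1]\to U,\qquad
\Phi(z,\lambda)=\mathbf g(z)+\lambda\,\chi(\mathbf g(z))\bigl(\mathbf g'(z)-\mathbf g(z)\bigr),
\]
where the second term is zero outside $B$. This map is smooth. It is proper because it agrees with $\mathbf g$ outside the compact set $B\times[0,1]$.

Suppose that $\Phi(\cdot,1)$ omits $0$. By properness it omits a neighborhood of $0$. By Sard's theorem, this neighborhood contains a value $\zeta\in U_0$ that is regular for both $\Phi$ and $\Phi(\cdot,0)$. Then $\Phi^{-1}(\zeta)$ is a compact one-dimensional manifold with exactly one boundary point, which is impossible.

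Hence $\Phi(z,1)=0$ for some $z$. This forces $z\in B$ and $|\mathbf g(z)|<1/4$. Thus $\chi(\mathbf g(z))=1$ and $\mathbf g'(z)=0$.
\end{proof}

\subsection{The reduction}

Let $F(x,y)$ be as in Proposition~\ref{prop:normal}. By adding an unused variable, we may assume that $m$ is odd. We build a diagram $H$ in two stages.

In the first stage, for each $i=1,\ldots,n$, we add four free points
\[
q_i=(a_i,b_i,1),\qquad q_i'=(c_i,d_i,1),\qquad(\xi_i,x_i,1),\qquad(\omega_{i1},\omega_{i2},1).
\]
Their parameters form the block $z_i$. For each of the last three coordinates $f$ of $g(z_i)$, we construct a point $(f,0,1)$ by Lemma~\ref{lem:arith}. In the second stage, we add free points with parameters $y_1,\ldots,y_m,t$, and we construct a point $(h,0,1)$ for
\[
h=t^2F(x,y)-1.
\]
We call the $3n+1$ points obtained from Lemma~\ref{lem:arith} the \emph{output points}.

The pattern $G_F$ is obtained from $H$ by two additions.
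\begin{itemize}
\item \emph{Output edges.} Join each $q_i$ and each $q_i'$ to both $\ell_1$ and $\ell_2$. Join each output point to $\ell_1$.
\item \emph{Probes.} For each test of size $k$, add $k$ new vertices on the opposite side, each adjacent to exactly the vertices of the test. Place these vertices last in the order.
\end{itemize}
The $7n+1$ output edges are not edges of $H$. On them, the inner products of the model vectors are the coordinates of $\mathbf g(z)$ and the value $h$.

The pattern $G_F$ is computable in polynomial time, and it is $r$-degenerate. Indeed, an output point has $r$ parents in $G_F$, every other vertex of $H$ has at most $r-1$, and a probe has at most $r$.

\begin{lemma}\label{lem:false}
If the sentence is false, then $G_F$ is not $r$-filling.
\end{lemma}

\begin{proof}
Choose $x^*\in[-1,1]^n$ with $F(x^*,y)\leq0$ for all $y$, and write $x_i^*=2\rho_i/(1+\rho_i^2)$ with $\rho_i\in\RR$. Place an identity matrix between each test and its probes. On the rows $q_i,q_i'$ and columns $\ell_1,\ell_2$, place
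\[
\begin{pmatrix}\rho_i&1\\1&1\end{pmatrix}.
\]
Put $0$ on all remaining edges.

Suppose that a configuration realizes these data. The identity matrices force the vectors in each test to be independent, so Lemma~\ref{lem:rigid} applies to $H$. It gives parameters $(z,y,t)$ and nonzero scalars $\kappa_v$. With $\kappa=\kappa_{q_i}\kappa_{q_i'}\kappa_{\ell_1}\kappa_{\ell_2}$, the displayed block gives $\kappa a_id_i=\rho_i$ and $\kappa b_ic_i=1$. The zeros on the other output edges show that $h$ and the last three coordinates of each $g(z_i)$ vanish. By Lemma~\ref{lem:read}, $x=x^*$. Hence $t^2F(x^*,y)=1$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:true}
If the sentence is true, then $G_F$ is $r$-filling.
\end{lemma}

\begin{proof}
The open sets
\[
\{x\in\RR^n:R^2F(x,y)>2\text{ for some }y\in[-R,R]^m\}
\]
increase with $R>0$ and cover $\RR^n$. Fix an $R$ for which this set contains $[-2,2]^n$. With $B$ as in Lemma~\ref{lem:stable}, put $Z=B\times[-R,R]^m\times[0,R]$.

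Give the probes the model vector $0$. This extends the model of $H$ to the pattern $G_F$ without its output edges. Let $w_v(z,y,t,M)$ be the maps of Lemma~\ref{lem:perturb} for this pattern. Since $Z$ is compact, they are defined on a neighborhood of $Z$ for all sufficiently small data $M$ on $G_F$. They realize $M$ on all edges other than the output edges.

Consider the errors $\langle w_u,w_v\rangle-M_{uv}$ on the output edges. The $7n$ errors from the first stage do not depend on $(y,t)$, because that stage is an initial segment of the order. They form a map $\mathbf g'(z)$. Denote the last error by $h'(z,y,t)$. At $M=0$ these maps are $\mathbf g$ and $h$. So for all sufficiently small $M$ we have, uniformly on $Z$,
\[
|\mathbf g'-\mathbf g|<1/4,\qquad|h'-h|<1/4.
\]

Fix such an $M$. Lemma~\ref{lem:stable} gives $z\in B$ with $\mathbf g'(z)=0$. Its coordinates $x=(x_1,\ldots,x_n)$ lie in $[-2,2]^n$, so there is a $y\in[-R,R]^m$ with $R^2F(x,y)>2$. Then $h'(z,y,0)<0<h'(z,y,R)$, and hence $h'(z,y,t)=0$ for some $t\in[0,R]$. At these parameters all errors vanish. Thus $\cM_r(G_F)$ contains a neighborhood of $0$, and $G_F$ is $r$-filling.
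\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Being $r$-filling is expressed by the sentence $\forall M\,\exists w:\varphi_G(w)=M$. Being $r$-closed is in $\UER$ by Theorem~\ref{thm:member}. By Lemmas~\ref{lem:false} and~\ref{lem:true}, $G_F$ is $r$-filling exactly when the given sentence is true. Since $G_F$ is $r$-degenerate, Lemma~\ref{lem:basic} shows that it is $r$-closed in exactly the same cases.
\end{proof}

\section{Sparse networks}\label{sec:networks}

We now deduce Theorem~\ref{thm:sparse} and compare it with the situation for ReLU networks.

\subsection{Linear networks}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Taking the factors and their partial products as variables gives an existential formula of polynomial length for $\cL_I$. So membership follows from Theorem~\ref{thm:member}.

For hardness, let $G$ be a pattern with $m$ rows and $n$ columns. Choose the supports so that
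\[
X_2=[\,A\mid C\,],\qquad X_1=\begin{bmatrix}A'\\C'\end{bmatrix}.
\]
Here $A\in\RR^{m\times3}$ and $A'\in\RR^{3\times n}$ are unconstrained, $C\in\RR^{m\times m}$ is diagonal, and $C'\in\RR^{m\times n}$ is supported on the unobserved positions. Then $X_2X_1=AA'+CC'$, so $\cL_I$ is the product of $\cM_3(G)$ with the coordinate space of the unobserved entries. It is closed exactly when $G$ is $3$-closed. Further factors with diagonal support do not change this set, which covers each fixed $L>2$.
\end{proof}

\subsection{ReLU networks with one hidden layer}

Consider the functions $x\mapsto W_2\sigma(W_1x+b_1)+b_2$, where $\sigma=\max\{0,\cdot\}$ acts on each coordinate, $\operatorname{supp}W_i\subseteq I_i$, and the biases are free. Let $\cF_I(\Omega)$ be the set of their restrictions to a finite sample $\Omega$. The squared error has a minimizer for all responses on $\Omega$ exactly when $\cF_I(\Omega)$ is closed.

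A hidden neuron with no input or no output can be deleted without changing $\cF_I(\Omega)$. Let $\Gamma$ be the bipartite graph of connections between the remaining $k$ hidden neurons and the outputs. The case of a single output in the next statement is due to \cite{LRG}.

\begin{proposition}\label{prop:relu}
The set $\cF_I(\Omega)$ is closed for every finite $\Omega$ if and only if $\Gamma$ contains no path with three edges. If $\Gamma$ contains such a path, closedness fails on a sample of $4k-3$ points.
\end{proposition}

\begin{proof}
Suppose there is no such path. Then the components of $\Gamma$ are stars, and $\cF_I(\Omega)$ is a product over these components. The possible value vectors of the $j$th hidden neuron form a finite union $\Sigma_j\subseteq\RR^\Omega$ of polyhedral cones. A star with one output contributes $\RR\mathbf1+\sum_j(\Sigma_j\cup-\Sigma_j)$, which is again such a union and hence closed. A star with one hidden neuron contributes, modulo constants, all tensors $u\otimes v$ with $u$ in the image of $\Sigma_j$ in $\RR^\Omega/\RR\mathbf1$. This image is a closed cone, and normalizing $u$ shows that the set of these tensors is closed.

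Now number the hidden neurons $h_1,\ldots,h_k$, and suppose that $o_1,h_1,o_2,h_2$ is a path in $\Gamma$. Take the sample points $t\mathbf1$ for $t=-2,-1,\ldots,4k-6$. On this line, the functions that a hidden neuron can compute are exactly the functions $\sigma(\alpha t+\beta)$. Write
\[
\Delta f(t)=f(t-1)-2f(t)+f(t+1)
\]
at interior sample points. For a single neuron, $\Delta f$ is nonnegative and supported on at most two consecutive integers.

Set $h_1=\sigma(t+\varepsilon)$, $h_2=\sigma(t-\varepsilon)$, and $h_j=\sigma(t-4(j-2))$ for $j\geq3$. Send $h_1$ to $o_1$, send $(h_1-h_2)/\varepsilon$ to $o_2$, and send each other $h_j$ to one of its outputs with weight one. The values on the sample converge as $\varepsilon\to0^+$. In the limit, the second differences of $o_1$ and $o_2$ on $\{-1,0,1\}$ are $(0,1,0)$ and $(1,0,-1)$. At each of $4,8,\ldots,4(k-2)$, some output has a nonzero second difference.

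A network realizing this limit needs $k-2$ distinct neurons for the latter points, and their second differences vanish on $\{-1,0,1\}$. On $\{-1,0,1\}$, the second differences of the other two neurons must therefore form a basis of the plane spanned by $(0,1,0)$ and $(1,0,-1)$. But the nonnegative vectors of this plane all lie on one line. So the limit is not in $\cF_I(\Omega)$.
\end{proof}

\section{Conclusion and future work}\label{sec:conclusion}

\subsection{Generic and complex data}

Theorem~\ref{thm:main} determines the complexity of both completion problems over $\RR$ in every fixed rank. The patterns $G_F$ are $r$-degenerate, so the data that cannot be completed form a semialgebraic set with empty interior. Our reduction therefore says nothing about deciding whether $\cM_r(G)$ is dense, which is the problem of bounding the typical ranks of \cite{BBS}. The proof also uses the order of $\RR$, and it leaves the corresponding problems over $\mathbb C$ open.

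\subsection{Deeper ReLU networks}

For linear networks, Theorem~\ref{thm:sparse} covers every depth. For ReLU networks we have treated one hidden layer only. In that case the existence of optima for all finite datasets can be decided in polynomial time, although the necessary condition that $\cL_I$ be closed is $\UER$-complete. We do not know whether the ReLU problem remains tractable for deeper sparse architectures.

\end{document}
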